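\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}

\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\OO}{O}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Uniqueness of pseudo-Riemannian curvature measures]{A short proof of the uniqueness of pseudo-Riemannian curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernig, Faifman and Solanes characterized the Lipschitz-Killing curvature measures of pseudo-Riemannian manifolds by their compatibility with isometric immersions. We give a short and elementary proof of this theorem. Testing an invariant curvature measure on paraboloids whose tangent hyperplane is tilted through the light cone reduces the problem to homogeneous distributions on the real line.
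\end{abstract}

\thanks{{\it MSC classification}: 53C65, 53C50}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

The volume of a thin tube around a compact submanifold of Euclidean space is a polynomial in the radius, and Weyl \cite{weyl} discovered that its suitably normalized coefficients can be computed from the induced metric alone. Their localizations, due to Federer \cite{federer}, are the \emph{Lipschitz-Killing curvature measures}. They exist on every Riemannian manifold and commute with restriction under isometric immersions, a property known as the \emph{Weyl principle}. Fu and Wannerer \cite{fu_wannerer} proved that this property singles them out among the Riemannian curvature measures.

For an indefinite metric, singularities along the light cone have to be admitted, and one works with \emph{generalized} valuations and curvature measures. The isometry invariant generalized valuations on flat spaces were determined by Alesker and Faifman \cite{alesker_faifman} in Lorentzian signature, and by Bernig and Faifman \cite{bernig_faifman} in general. Bernig, Faifman and Solanes then constructed in \cite{bfs1} complex-valued generalized curvature measures $\Lambda_0,\Lambda_1,\ldots$ on all pseudo-Riemannian manifolds and established the Weyl principle for them. In \cite{bfs2} they proved the corresponding uniqueness theorem, which is the subject of this note.

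\subsection{Results}

Write $\mathcal C^{-\infty}(M)$ for the space of complex-valued generalized curvature measures on a manifold $M$. A \emph{Weyl functor} $\Lambda$ assigns to each pseudo-Riemannian manifold $M$ an element $\Lambda^M\in\mathcal C^{-\infty}(M)$, in such a way that for every isometric immersion $e:M\looparrowright M'$ the restriction $e^*\Lambda^{M'}$ is defined and equals $\Lambda^M$. In the notation of \cite{bfs2}, these are the Weyl functors $\mathbf{\Psi Met}\to\mathbf{GCrv}$. We give a new proof of \cite[Theorem A]{bfs2}.

\begin{MainTheorem}\label{thm_main}
For every Weyl functor $\Lambda$ there are unique $a_k,b_k\in\C$, $k\geq0$, such that
\begin{displaymath}
\Lambda=\sum_{k=0}^\infty \left(a_k\Lambda_k+b_k\bar\Lambda_k\right).
\end{displaymath}
\end{MainTheorem}

On each manifold the sum is finite. As in \cite{bfs2}, the theorem is deduced from a dimension bound in flat space, and this is where the difficulty lies.

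\begin{Proposition}\label{prop_flat}
Let $p,q\geq1$, $n=p+q$, and let $G=\OO(p,q)\ltimes\R^{n}$ be the isometry group of $\R^{p,q}$. Then
\begin{displaymath}
\dim\mathcal C^{-\infty}(\R^{p,q})^G\leq 2n+1.
\end{displaymath}
\end{Proposition}

The only earlier proof known to us is that of \cite[Proposition 1.1]{bfs2}, which proceeds orbit by orbit. Invariant forms supported on the light cone are filtered by transversal order, and are counted by means of the representations of the stabilizer of a null direction, using several lemmas from \cite{bernig_faifman}. On the two open orbits a classification of smooth invariant forms is used. In the degrees $k$ with $n-k$ even, the resulting bound is too large by one, and a further argument shows that not every invariant form extends across the cone.

We do not separate the orbits. Instead, we consider the density of an invariant curvature measure at the origin of the paraboloid
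\begin{displaymath}
x_n=tx_1+\frac12\sum_{i,j<n}H_{ij}x_ix_j,
\end{displaymath}
whose tangent hyperplane, in suitable coordinates, is degenerate exactly for $t=0$. This density is a linear combination of the minors of $H$, with coefficients that are distributions in $t$. Reflections remove the non-principal minors, rotations leave one coefficient for each size of minor, and a boost shows that this coefficient is homogeneous. Homogeneous distributions of a given degree on $\R$ form a two-dimensional space, and the bound follows. No representation theory is needed, and neither the light cone nor the parity of $n-k$ requires separate treatment. From \cite{bfs1} we take only the definitions, the existence of the $\Lambda_k$, and the basic properties listed in Section \ref{subsec_lk}. We use no result of \cite{bernig_faifman} or \cite{bfs2}, and we do not revisit the applications given in \cite{bfs2}.

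Several of the ingredients are classical. The reduction of $\OO(p,q)$-invariant distributions to one variable goes back to Meth\'ee \cite{methee} and Tengstrand \cite{tengstrand60}, who also studied vector-valued distributions \cite{tengstrand69}. Pulling back to the product of the group with a transversal is a standard device of Harish-Chandra \cite{harish_chandra}. The passage from forms to minors comes from the theory of Monge-Amp\`ere operators \cite{lychagin}; see \cite{knoerr} for its role in valuation theory. A boost is also used to obtain homogeneity in \cite{bfs2}, in the case of even $n-k$.

\section{Preliminaries}

\subsection{Generalized curvature measures}

Our reference is \cite[Section 2]{bfs1}. Let $M$ be an $n$-manifold with cosphere bundle $\pi:\p_M\to M$. Forms are complex-valued and twisted by the orientation bundle of $M$. Thus on $\R^n$, the pull-back by an affine map includes the sign of its determinant. Smooth forms $\phi\in\Omega^n(M)$ and $\omega\in\Omega^{n-1}(\p_M)$ define the smooth curvature measure
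\begin{equation}\label{eq_smooth}
(A,U)\mapsto\int_{A\cap U}\phi+\int_{\nc(A)\cap\pi^{-1}U}\omega,
\end{equation}
where $A$ is a compact differentiable polyhedron, $\nc(A)$ is its conormal cycle, which is Legendrian, and $U$ is a Borel set.

If $\phi,\omega$ have distributional coefficients, the generalized curvature measure $[\phi,\omega]$ is the functional
\begin{displaymath}
(\mu,f)\mapsto\langle\phi,f\zeta\rangle+\langle\omega,\pi^*f\cdot\tau\rangle.
\end{displaymath}
Here $f\in C_c^\infty(M)$, and $\zeta\in C_c^\infty(M)$, $\tau\in\Omega_c^n(\p_M)$ are the defining forms of a compactly supported smooth valuation $\mu$. This functional is linear and weakly continuous in $(\phi,\omega)$, and natural under diffeomorphisms. For smooth forms it vanishes if and only if \eqref{eq_smooth} does; this is the usual inclusion of smooth into generalized curvature measures, given by Alesker-Poincar\'e duality \cite{alesker}. Restriction under an immersion is linear where it is defined.

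Now let $V=\R^n$, $n\geq 2$. Put $m=n-1$ and write $x=(y,x_n)$ with $y=(x_1,\ldots,x_m)$. The affine group $\Aff(V)$ acts transitively on $\p_V$. Near $o=(0,[dx_n])$ we use the coordinates $(x,z)\mapsto(x,[dx_n-\sum_{i\leq m}z_idx_i])$. For a real symmetric $m\times m$ matrix $H$, let $L_H\subset T_o\p_V$ be the span of
\begin{displaymath}
v_i(H)=\partial_{x_i}+\sum_{j=1}^mH_{ij}\partial_{z_j},\qquad i=1,\ldots,m.
\end{displaymath}
These vectors are the partial derivatives at $y=0$ of the conormal lift of any graph $x_n=\frac12y^THy+O(|y|^3)$. The $L_H$ are exactly the Legendrian planes at $o$ on which $d\pi$ is injective, so they are dense among all Legendrian planes at $o$.

Let $\mathcal Z\subset\bigwedge^mT^*\p_V$ consist of the elements that vanish on all Legendrian planes. Being $\Aff(V)$-invariant, it is a smooth subbundle. The next lemma is the elementary part of \cite[Propositions 2.4 and 2.5]{bfs2}, and we recall the argument.

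\begin{Lemma}\label{lem_kernel}
On $V$, we have $[\phi,\omega]=0$ if and only if $\phi=0$ and $\omega$ is a generalized section of $\mathcal Z$.
\end{Lemma}

\begin{proof}
Suppose first that the forms are smooth. The condition is sufficient because conormal cycles are Legendrian. Conversely, let \eqref{eq_smooth} vanish, and let $A$ run over the compact domains with smooth boundary. Sets $U$ in the interior of $A$ give $\phi=0$. Sets $U\subset\partial A$ show that $\omega$ vanishes on the tangent planes of $\nc(A)$. These include all images of the $L_H$ under $\Aff(V)$, so by density $\omega$ is a section of $\mathcal Z$.

In general, each of the two conditions defines a weakly closed $\Aff(V)$-invariant space of pairs. Along with $(\phi,\omega)$, such a space contains the averages $\int\rho(\psi)(\psi^*\phi,\psi^*\omega)\,d\psi$ for $\rho\in C_c^\infty(\Aff(V))$. They are smooth by transitivity, and tend to $(\phi,\omega)$ as $\rho$ runs through an approximate identity. Hence each of the two spaces is the closure of its smooth elements, and they coincide.
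\end{proof}

\subsection{Isometric embeddings}

The pseudo-Riemannian Nash theorem \cite{clarke} is elementary if the signature of the target is left free. Petrunin \cite[Section 2]{petrunin} explains this using Nash's twist. Here is a polynomial variant of that argument.

\begin{Lemma}\label{lem_embedding}
Every pseudo-Riemannian manifold $(M,Q)$ embeds isometrically in $\R^{N,N}$ for all large $N$.
\end{Lemma}

\begin{proof}
Embed $M$ smoothly in some $\R^d$. Composing $Q$ with the Euclidean projections $\R^d\to T_xM$, we obtain smooth functions $Q_{ij}=Q_{ji}$ on $M$ with $Q=\sum Q_{ij}\,dx_i\,dx_j$. By the Leibniz rule,
\begin{displaymath}
Q=\sum_{i,j=1}^d\Big(d(Q_{ij}x_i)\,dx_j-\tfrac12\,dQ_{ij}\,d(x_ix_j)\Big).
\end{displaymath}
So for any $N\geq2d^2$ we can write $Q=\sum_{r=1}^N df_r\,df_{N+r}$, with all the $x_j$ among the functions $f_r$. Then $(f_1,\ldots,f_{2N})$ is an isometric embedding into $\R^{2N}$ with the form $\sum_{r=1}^NX_rX_{N+r}$, which has signature $(N,N)$.
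\end{proof}

\subsection{Lipschitz-Killing curvature measures}\label{subsec_lk}

We need the following facts from \cite{bfs1}; see Theorem D, the comments following it, and Proposition 1.2 there.
\begin{enumerate}
\item[(a)] Each $\Lambda_k$, and hence each $\bar\Lambda_k$, is a Weyl functor. By construction, $\Lambda_k^M=0$ for $k>\dim M$.
\item[(b)] $\Lambda_k^{(M,\lambda^2Q)}=\lambda^k\Lambda_k^{(M,Q)}$ for $\lambda>0$.
\item[(c)] If $M$ has signature $(p,q)$, then $\Lambda_{p+q}^M=\mathbf i^q\vol_M$, where $\mathbf i=\sqrt{-1}$.
\item[(d)] The globalization (total mass) of $\Lambda_0$ is the Euler characteristic, and the functors $\Lambda_0$ and $\bar\Lambda_0$ are distinct.
\end{enumerate}

\begin{Lemma}\label{lem_independence}
For large $N$, the $4N+1$ curvature measures $\vol$ and $\Lambda_k,\bar\Lambda_k$, $0\leq k<2N$, are linearly independent on $\R^{N,N}$.
\end{Lemma}

\begin{proof}
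By (a) and (b), the dilation $x\mapsto\lambda x$ pulls $\Lambda_k$ back to $\lambda^k\Lambda_k$. It is therefore enough to consider a relation $a\Lambda_k+b\bar\Lambda_k=0$ with a single $k<2N$.

If $k\geq1$, then $\R^{N,N}$ has non-degenerate $k$-dimensional subspaces with two consecutive negative indices $q$. Restricting to them gives $a+(-1)^qb=0$ for both parities of $q$, so $a=b=0$.

If $k=0$, globalization gives $b=-a$. By (d) there is a manifold on which $\Lambda_0\neq\bar\Lambda_0$. For large $N$ it embeds isometrically in $\R^{N,N}$, and restricting to it gives $a=0$.
\end{proof}

\section{Classification of Weyl functors}

We first prove Proposition \ref{prop_flat}, for which one lemma is needed. Identify $\R^{p,q}$ with $V=\R^n$ so that
\begin{displaymath}
Q=x_1x_n+\sum_{i=2}^m\epsilon_ix_i^2,\qquad\epsilon_2,\ldots,\epsilon_m\in\{\pm1\}.
\end{displaymath}
For $t\in\R$ let $\sigma_t(y,x_n)=(y,x_n+tx_1)$. With the convention $\epsilon_1:=t$, we have
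\begin{displaymath}
Q_t:=Q\circ\sigma_t=x_1x_n+\sum_{i=1}^m\epsilon_ix_i^2.
\end{displaymath}
Let $\mathcal M$ be the finite-dimensional space of polynomials in a symmetric $m\times m$ matrix $H$ spanned by the minors $\det H_{IJ}$, where $I,J\subset\{1,\ldots,m\}$ and $|I|=|J|$. The empty minor is $1$.

Recall that pull-back by a submersion extends continuously to generalized sections of a vector bundle, and is injective if the submersion is onto; see \cite[Section 6.1]{hoermander}.

\begin{Lemma}\label{lem_slice}
To each $\Phi=[\phi,\omega]\in\mathcal C^{-\infty}(V)^G$ one can assign an $\mathcal M$-valued distribution $F(t,H)$ in the variable $t\in\R$, depending linearly on $\Phi$, with the following properties.
\begin{enumerate}
\item[(i)] If $\phi=0$ and $F=0$, then $\Phi=0$.
\item[(ii)] Let $s>0$, and let $\beta_t(y,x_n)=(B_ty+x_nw_t,\,sx_n)$, $t\in\R$, be a smooth family of linear automorphisms of $V$ with $Q_{s^2t}\circ\beta_t=Q_t$. Then
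\begin{equation}\label{eq_rule}
F(s^2t,H)=s\,F(t,s^{-1}B_t^THB_t).
\end{equation}
\end{enumerate}
\end{Lemma}

For fixed $H$, the right hand side of \eqref{eq_rule} is a sum of coefficients of $F$ multiplied by smooth functions of $t$, so it is a well-defined distribution.

\begin{proof}
We have $\sigma_to=(0,[\xi_t])$ with $\xi_t=dx_n-t\,dx_1$, and the dual form of $Q$ satisfies $Q^*(\xi_t)=-4t$. By Witt's theorem, the orbits of $\OO(Q)$ in $V^*\setminus\{0\}$ are the level hypersurfaces of $Q^*$, including the light cone. The line $t\mapsto\xi_t$ meets each of them transversally. Since $G$ also contains the translations,
\begin{displaymath}
\kappa:G\times\R\to\p_V,\qquad\kappa(g,t)=g\sigma_to,
\end{displaymath}
is a surjective submersion.

For smooth $\omega\in\Omega^m(\p_V)$ and $\psi\in\Aff(V)$, put
\begin{displaymath}
P_\omega(\psi,H)=(\psi^*\omega)|_o\big(v_1(H),\ldots,v_m(H)\big),\qquad F_\omega(g,t,H)=P_\omega(g\sigma_t,H).
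\end{displaymath}
Expanding $(\psi^*\omega)|_o$ in the $dx_i$ and $dz_j$ shows that $P_\omega(\psi,\cdot)\in\mathcal M$. The map $\omega\mapsto F_\omega$ is the pull-back of sections by $\kappa$, followed by a smooth bundle map from $\kappa^*\bigwedge^mT^*\p_V$ to the trivial bundle with fiber $\mathcal M$. By the density of the $L_H$, the kernel of this bundle map is the subbundle $\kappa^*\mathcal Z$. Hence $\omega\mapsto F_\omega$ extends continuously to generalized forms, and $F_\omega=0$ if and only if $\omega$ is a generalized section of $\mathcal Z$. By Lemma \ref{lem_kernel}, $F_\omega$ depends only on $\Phi=[\phi,\omega]$.

For $g'\in G$ we have $F_{g'^*\omega}(g,t,H)=F_\omega(g'g,t,H)$. If $\Phi$ is $G$-invariant, then $F_\omega$ is thus invariant under left translations of $G$. It is therefore the pull-back of a unique distribution $F(t,H)$ under $G\times\R\to\R$. Property (i) follows from Lemma \ref{lem_kernel}.

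For (ii), let $\omega$ again be an arbitrary smooth form, and set $H_t=s^{-1}B_t^THB_t$. The map $\beta_t$ fixes $o$, and sends $(y,\frac12y^TH_ty)$ to a point $(\tilde y,\frac12\tilde y^TH\tilde y+O(|\tilde y|^3))$ with $\tilde y=B_ty+O(|y|^2)$. So it sends $v_i(H_t)$ to $\sum_j(B_t)_{ji}v_j(H)$. Taking the orientation sign into account, we obtain
\begin{displaymath}
P_\omega(\psi\beta_t,H_t)=|\det B_t|\,P_\omega(\psi,H).
\end{displaymath}
By assumption $g_t:=\sigma_{s^2t}\beta_t\sigma_t^{-1}$ lies in $\OO(Q)$, and in particular $|\det B_t|=s^{-1}$. With $\psi=g\sigma_{s^2t}$ the last identity becomes
\begin{displaymath}
F_\omega(g,s^2t,H)=s\,F_\omega(gg_t,t,H_t).
\end{displaymath}
Since $(g,t)\mapsto(g,s^2t)$ and $(g,t)\mapsto(gg_t,t)$ are diffeomorphisms, this persists by continuity for all generalized $\omega$. For invariant $\Phi$ it is \eqref{eq_rule}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_flat}]
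Let $\Phi=[\phi,\omega]$ be $G$-invariant. By Lemma \ref{lem_kernel}, $\phi$ is determined by $\Phi$. It is thus translation-invariant, hence a constant multiple of the volume. We apply \eqref{eq_rule} to three kinds of maps.

\emph{Reflections.} Write $F=\sum c_{IJ}(t)\det H_{IJ}$. By \eqref{eq_rule} with $s=1$, $F$ is unchanged by sign changes of $x_2,\ldots,x_m$. Changing the sign of $x_i$ multiplies $\det H_{IJ}$ by $-1$ if $i$ lies in exactly one of $I,J$, and preserves it otherwise. Averaging over these sign changes therefore leaves only the terms in which $I$ and $J$ agree outside $\{1\}$. As $|I|=|J|$, this forces $I=J$. Hence
\begin{displaymath}
F(t,H)=\sum_Ic_I(t)\det H_{II}.
\end{displaymath}
The distribution $c_I$ is determined by $F$, being the coefficient of $\prod_{i\in I}h_i$ in $F(t,\diag(h_1,\ldots,h_m))$.

\emph{Rotations.} Let $1\leq i<j\leq m$. The linear vector field
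\begin{displaymath}
\tfrac12\big((\partial_{x_j}Q_t)\,\partial_{x_i}-(\partial_{x_i}Q_t)\,\partial_{x_j}\big)
\end{displaymath}
annihilates $Q_t$ and $x_n$. Its flow at any time $\theta$ thus satisfies the hypothesis of Lemma \ref{lem_slice}(ii) with $s=1$, and $B_t$ is the flow of $\epsilon_jx_j\partial_{x_i}-\epsilon_ix_i\partial_{x_j}$. Let $H$ be the matrix of the quadratic form $2x_ix_j+\sum_{r\neq i,j}h_rx_r^2$ on $\R^m$. To first order in $\theta$, passing from $H$ to $B_t^THB_t$ changes only the block with indices $i,j$, which becomes
\begin{displaymath}
\begin{pmatrix}-2\theta\epsilon_i&1\\1&2\theta\epsilon_j\end{pmatrix}.
\end{displaymath}
The determinant of this block is $-1+O(\theta^2)$. Differentiating \eqref{eq_rule} at $\theta=0$ therefore gives
\begin{displaymath}
\sum_{K\subset\{1,\ldots,m\}\setminus\{i,j\}}\big(\epsilon_jc_{K\cup\{j\}}-\epsilon_ic_{K\cup\{i\}}\big)\prod_{r\in K}h_r=0.
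\end{displaymath}
The $h_r$ are arbitrary, and $\epsilon_j=\pm1$ because $j\geq2$. Hence
\begin{displaymath}
c_{K\cup\{j\}}=\epsilon_i\epsilon_j\,c_{K\cup\{i\}}.
\end{displaymath}
We have not divided by $\epsilon_1=t$, so this is an identity of distributions on all of $\R$. It allows us to replace any index in $I$ by a smaller one not in $I$. Consequently $F$ is determined by the $n$ distributions
\begin{displaymath}
u_0=c_\emptyset,\qquad u_l=c_{\{1,\ldots,l\}},\quad1\leq l\leq m.
\end{displaymath}

\emph{Boosts.} For $s>0$, the map $\beta=\diag(s^{-1},1,\ldots,1,s)$ satisfies $Q_{s^2t}\circ\beta=Q_t$. For diagonal $H$, equation \eqref{eq_rule} reads
\begin{displaymath}
F\big(s^2t,\diag(h_1,\ldots,h_m)\big)=s\,F\big(t,\diag(s^{-3}h_1,s^{-1}h_2,\ldots,s^{-1}h_m)\big).
\end{displaymath}
Comparing coefficients, we find
\begin{displaymath}
u_0(s^2t)=s\,u_0(t),\qquad u_l(s^2t)=s^{-l-1}u_l(t),\quad1\leq l\leq m.
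\end{displaymath}
So each $u_l$ is homogeneous of a prescribed degree. For every $\lambda$, the distributions on $\R$ that are homogeneous of degree $\lambda$ form a two-dimensional space \cite[Chapter I, \S3]{gelfand_shilov}. A basis is $t^{\lambda},\delta^{(-\lambda-1)}$ if $\lambda$ is a negative integer, and $t_+^\lambda,t_-^\lambda$ otherwise.

By Lemma \ref{lem_slice}(i), the linear map $\Phi\mapsto(\phi,u_0,\ldots,u_m)$ is injective, and we have shown that it takes values in a space of dimension $1+2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The value of any Weyl functor on $\R^{N,N}$ is isometry invariant. By Proposition \ref{prop_flat}, for large $N$ the $4N+1$ curvature measures of Lemma \ref{lem_independence} form a basis of the invariant ones. Hence
\begin{displaymath}
\Lambda^{\R^{N,N}}=\sum_{k<2N}\big(a_{k,N}\Lambda_k^{\R^{N,N}}+b_{k,N}\bar\Lambda_k^{\R^{N,N}}\big)+c_N\Lambda_{2N}^{\R^{N,N}}
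\end{displaymath}
with unique coefficients. Restrict the corresponding identity on $\R^{N+1,N+1}$ to $\R^{N,N}$. The terms with $k>2N$ vanish, and those with $k=2N$ become multiples of the volume. Thus $a_{k,N+1}=a_{k,N}$ and $b_{k,N+1}=b_{k,N}$ for $k<2N$. Denote these stable values by $a_k$ and $b_k$.

Given a pseudo-Riemannian manifold $M$, Lemma \ref{lem_embedding} provides an isometric embedding $e:M\to\R^{N,N}$ with $N$ large and $2N>\dim M$. Then
\begin{displaymath}
\Lambda^M=e^*\Lambda^{\R^{N,N}}=\sum_{k=0}^{\dim M}\big(a_k\Lambda_k^M+b_k\bar\Lambda_k^M\big),
\end{displaymath}
as required. The coefficients are unique by Lemma \ref{lem_independence}.
\end{proof}

\end{document}
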